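\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F_s}
\newcommand{\Q}{\mathcal Q}
\newcommand{\I}{\mathcal I}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}{\operatorname{av}}

\title{Uniqueness of equilibria and convergence to equilibrium\\ for aggregation-diffusion equations with Riesz potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study porous medium diffusion of exponent $m>2$ competing with Riesz attraction of order $s\in(0,d/2)$. For all values of the parameters, we prove that the ground state is the only equilibrium of finite energy and given mass, and that gradient flow solutions exist. We then show that every gradient flow solution converges to the ground state up to translations, with no symmetry or smallness assumption, in a range that contains all parameters if $d\le2$ and, for pure power diffusion, all small $s$ in every dimension. For the three-dimensional Keller--Segel equation we also identify the center of the limit.
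\end{abstract}

\section{Introduction}

This paper is about the equilibria and the long time behavior of
\begin{equation}\label{eq}
\partial_t\rho=\Delta\rho^m+\beta\Delta\rho^2-\chi\nabla\cdot(\rho\nabla K_s*\rho)\quad\text{in }\R^d,\qquad \rho(0)=\rho^0 .
\end{equation}
The setting is that of Huang, Mainini, V\'azquez and Volzone \cite{HMVV}. Throughout, $d\ge1$, $m>2$, $\beta\ge0$, $\chi>0$, $0<s<d/2$, and $K_s=c_{d,s}|x|^{2s-d}$ is the kernel of $(-\Delta)^{-s}$. We write
\begin{gather*}
k=d-2s,\qquad K=\chi K_s=\gamma|x|^{-k},\qquad v=K*\rho,\qquad \Omega=\{\rho>0\},\\
P(t)=t^m+\beta t^2,\qquad f(t)=\tfrac m{m-1}t^{m-1}+2\beta t,\qquad \psi=f(\rho)-v .
\end{gather*}
Let $\mathcal X_M$ be the set of nonnegative functions in $L^1\cap L^m(\R^d)$ of mass $M>0$. Let $\mathcal Y_{M,2}$ consist of those with finite second moment and center of mass $0$. The free energy
\[
\F[\rho]=\frac1{m-1}\int\rho^m+\beta\int\rho^2-\frac12\int\rho v
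\]
is finite on $\mathcal X_M$. Its derivative along a vector field $w\in C_c^\infty(\R^d;\R^d)$ is $-\Q[\rho;w]$, where
\[
\Q[\rho;w]=\int P(\rho)\,\nabla\cdot w+\frac12\iint\nabla K(x-y)\cdot\big(w(x)-w(y)\big)\rho(x)\rho(y)\,dx\,dy .
\]

We begin with the stationary problem. In \cite{HMVV}, a \emph{stationary state} is a density $\rho\in W^{1,1}\cap L^\infty\cap C(\R^d)$ with $\psi\in W^{1,\infty}(\Omega)$ and $\nabla\cdot(\rho\nabla\psi)=0$. We shall use the following result \cite[Lemma 2.5, Theorem 2.11]{HMVV}, which rests on the work of Delgadino, Yan and Yao \cite{DYY}.
\begin{itemize}
\item[(R)] There is exactly one radial stationary state $\rho_s$ of mass $M$. It is radially decreasing and compactly supported, it minimizes $\F$ over $\mathcal X_M$, and $\F[\rho_s]<0$.
\end{itemize}
Non-radial stationary states are excluded in \cite[Theorem 1.1]{HMVV}, except when
\begin{equation}\label{gap}
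\beta=0,\qquad s<\tfrac12,\qquad m\ge\tfrac{2-2s}{1-2s}.
\end{equation}
The reason is that the symmetry theorems of \cite{CHVY,CHMV} need $\rho^{m-1}$ to be Lipschitz. For $\beta=0$ and fixed $m$, the range \eqref{gap} contains all small $s$. We remove this restriction, and the regularity assumptions with it.

\begin{definition}
A density $\rho\in\mathcal X_M$ is an equilibrium if $\Q[\rho;w]=0$ for all $w\in C^\infty_c(\R^d;\R^d)$.
\end{definition}

\begin{thm}\label{T1}
The equilibria of mass $M$ are exactly the translates of $\rho_s$. Every stationary state is an equilibrium. Hence, for all values of the parameters, $\rho_s$ is the only stationary state of mass $M$ up to translations.
\end{thm}

We turn to the evolution. A weak solution of \eqref{eq} is a narrowly continuous curve starting from $\rho^0$ such that $\frac d{dt}\int\varphi\rho=\Q[\rho;\nabla\varphi]$ in $\mathcal D'(0,\infty)$ for all $\varphi\in C_c^\infty(\R^d)$. It is a \emph{gradient flow solution} if, along a sequence $\tau\to0$, it is at each time the narrow limit of the scheme of \cite{JKO}:
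\begin{equation}\label{jko}
\rho_\tau^0=\rho^0,\qquad \rho_\tau^n\in\operatorname*{argmin}_{\mathcal Y_{M,2}}\Big(\F+\frac1{2\tau}W_2^2(\cdot,\rho_\tau^{n-1})\Big),\qquad \rho_\tau(t)=\rho_\tau^{\lceil t/\tau\rceil}.
\end{equation}
Existence is proved in \cite[Theorem 1.3]{HMVV} for $s<1$, provided that $d\ge2$ and $s\ge1/2$ when $\beta=0$. For $s>1/2$ see also \cite{Z}. Bozzola and Mainini \cite{BM} have recently reached $\beta=0$, $s<1/2$, with a stronger form of the equation, under conditions that include $d\ge2$ and $m<\frac{2-s}{1-s}$.

\begin{thm}\label{T2}
For all values of the parameters and every $\rho^0\in\mathcal Y_{M,2}$, problem \eqref{eq} has a gradient flow solution.
\end{thm}

Whether solutions converge to $\rho_s$ is posed as an open problem in \cite[Section 6]{HMVV}, and again in \cite{LM,BM}. Since $K$ vanishes at infinity, the energy does not prevent the mass from splitting or escaping. Convergence is known for the logarithmic kernel in the plane \cite{CHVY,LM}, and for radial solutions with the Newtonian kernel \cite{KY}. For non-singular kernels there are convergence results in dimension one \cite{S1,De}, and Shu \cite{S2} proved tightness of radial solutions in the plane for a class of weak attractions. We know of no result for general data and a Riesz kernel. Set
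\[
\sigma=\min\Big\{1,\frac{m-2}{s(m-1)}\Big\}\quad\text{if }\beta=0,\qquad \sigma=0\quad\text{if }\beta>0 .
\]

\begin{thm}\label{T3}
Assume that
\begin{equation}\label{range}
(d-2s)(1-\sigma)<2 .
\end{equation}
Let $\rho$ be a gradient flow solution with $\rho^0\in\mathcal Y_{M,2}$. Then $\F[\rho(t)]\to\F[\rho_s]$ as $t\to\infty$, and there are points $a(t)\in\R^d$ such that $\rho(t,\cdot+a(t))\to\rho_s$ in $L^1\cap L^m(\R^d)$.
\end{thm}

Condition \eqref{range} always holds if $d\le2$, or if $d=3$ and $s>1/2$. For $\beta=0$ it also holds in the following cases:
\begin{itemize}
\item $s\le\frac{m-2}{m-1}$, in any dimension; this contains the whole range \eqref{gap};
\item $s=1$ and $m>d/2$;
\item $d=3$ and $m\ge2.06$, for any $s$.
\end{itemize}

In the Newtonian case, Lisini and Mainini \cite{LM} showed that the scheme, started from a mollification of $\rho^0$, has a unique limit. Its regularity allows us to dispense with the translations.

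\begin{thm}\label{T4}
Let $d\ge3$, $s=1$, $\beta=0$ and $m>d-1$; for $d=3$ this allows every $m>2$. For every $\rho^0\in\mathcal Y_{M,2}$, the gradient flow of \cite{LM} satisfies $\rho(t)\to\rho_s$ in $L^1\cap L^\infty(\R^d)$ as $t\to\infty$.
\end{thm}

The main tool is an inequality obtained by cutting the level sets of $\rho$ into parallel chords (Proposition \ref{chord}). It is an infinitesimal form of the continuous Steiner symmetrization \cite{Br}. That technique was brought to this subject by Carrillo, Hittmeir, Volzone and Yao \cite{CHVY}, and Shu \cite{S1,S2} used variants of it to prove tightness. We construct no competitor, and only integrate by parts on each chord.

\subsection*{Plan of the paper}
Sections \ref{stat} and \ref{evol} contain the proofs of Theorems \ref{T1} and \ref{T2}. In Section \ref{vir} we derive a virial inequality, from which Theorems \ref{T3} and \ref{T4} are deduced in Section \ref{asy}. Section \ref{open} lists what remains open. One computation is deferred to the Appendix.

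\section{Stationary states and equilibria}\label{stat}

We say that $\rho\in\mathcal X_M$ has \emph{flux} $j\in L^1(\R^d;\R^d)$ if $\Q[\rho;w]=\int j\cdot w$ for all $w\in C_c^\infty$. We first express the pressure in terms of the flux. For $0<a\le1$ let
\begin{gather*}
g_a=\frac{\one_{B_a}}{|B_a|},\qquad w_a(x)=\frac{x\,(|x|^{-d}-a^{-d})_+}{d\,|B_1|},\qquad b_a=(\one_{\R^d\setminus B_a}\nabla K)*\rho,\\
\Gamma_a(x,y)=-\tfrac12\nabla K(x-y)\cdot\big(w_a(x)-w_a(y)\big)\one_{B_a}(x-y).
\end{gather*}

\begin{lem}\label{rep}
The kernel $\Gamma_a$ vanishes outside $B_{2a}\times B_{2a}$, it belongs to $L^p(\R^{2d})$ for $p>1$ close to $1$, and $\|\Gamma_a\|_1=Ca^{2s}$. If $\rho$ has flux $j$, then for a.e.\ $z$
\begin{equation}\label{repr}
P(\rho(z))=g_a*P(\rho)(z)+\int w_a(x)\cdot(j-\rho b_a)(z+x)\,dx+\iint\Gamma_a(x,y)\rho(z+x)\rho(z+y)\,dx\,dy .
\end{equation}
Moreover, with a modulus of continuity $\varpi$ that depends only on the parameters, on $M$ and on a bound for $\|\rho\|_m$,
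\begin{equation}\label{mod}
\|\rho(\cdot+h)-\rho\|_m^m\le\varpi(|h|)\,(1+\|j\|_1).
\end{equation}
\end{lem}

\begin{proof}
We have $|w_1|\le C|x|^{1-d}$ and $|\nabla w_1|\le C|x|^{-d}$. Splitting the integral at $|x|=2|h|$ gives $\|w_1(\cdot+h)-w_1\|_p\le C|h|^{1-d/p'}$ for $d<p'<\infty$. Thus $\|\Gamma_1\|_p^p\le C\int_{B_1}|h|^{-(k+d/p')p}\,dh$, which is finite for $p$ close to $1$. The value of $\|\Gamma_a\|_1$ follows by scaling.

Since $\nabla\cdot w_a=\delta_0-g_a$, the choice $w=w_a*\varphi$, with $\varphi\in C_c^\infty$ arbitrary, gives \eqref{repr}. Finally, take $a=1$ and move a translation in $z$ onto the integrable kernels $g_1,w_1,\Gamma_1$. This bounds $\|P(\rho)(\cdot+h)-P(\rho)\|_1$ by the right hand side of \eqref{mod}. We conclude by $|t-t'|^m\le|P(t)-P(t')|$.
\end{proof}

We shall regularize the kernel by $K^\eps=\gamma(|x|^2+\eps^2)^{-k/2}$. Note that $K^\eps\uparrow K$ and $|x||\nabla K^\eps|\le kK$. If $\rho\in\mathcal X_M$ is bounded, and of class $W^{1,1}$ near the support of $w$, then
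\begin{equation}\label{parts}
\Q[\rho;w]=\int\psi\,\nabla\cdot(\rho w).
\end{equation}
Indeed, for $K^\eps$ this is an integration by parts, and both sides converge as $\eps\to0$.

\begin{prop}\label{reg}
An equilibrium is bounded and continuous. It is locally Lipschitz in $\Omega$, and $\psi$ is locally constant in $\Omega$.
\end{prop}

\begin{proof}
Use \eqref{repr} with $j=0$. If $\rho\in L^q$ with $q\ge m$, the right hand side is in $L^{q/2}$ by Minkowski's inequality, so $\rho\in L^{mq/2}$. As $m>2$, we get $\rho\in L^q$ for all finite $q$. Each term on the right now pairs a translate of a fixed $L^p$ function with a fixed $L^{p'}$ function. Hence $\rho$ is bounded and continuous.

Let $P'(\rho)\ge c_0>0$ on $B_{3r_0}(z_0)$. Fix $|h|\le r_0$ and set $S(r)=\sup_{B_r(z_0)}|\rho(\cdot+h)-\rho|$. The functions $g_a*P(\rho)$ and $b_a$ have Lipschitz constants at most $Ca^{-k-2}$. So for $r\le2r_0$, formula \eqref{repr} gives
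\[
c_0S(r)\le C\big(a^{2s}+a\|b_a\|_\infty\big)S(r+2a)+Ca^{-k-2}|h| .
\]
Here $a\|b_a\|_\infty\le Ca(1+\int_a^1t^{2s-2}dt)\to0$ as $a\to0$. Thus $S(r)\le\frac12S(r+2a)+Ca^{-k-2}|h|$ for small $a$. Iterate with $a_i=a_0(2/3)^{i/(k+2)}$, where $a_0$ is so small that $2\sum a_i\le r_0$. Since $S$ is bounded, we obtain $S(r_0)\le C|h|$.

Now \eqref{parts} gives $\int\psi\,\nabla\cdot(\rho w)=0$ for smooth $w$ with compact support in $\Omega$, and by density for Lipschitz $w$. Replacing $w$ by $w/\rho$ yields $\nabla\psi=0$ in $\Omega$.
\end{proof}

The next notion covers both equilibria and, as we shall see, the minimizers in \eqref{jko}.

\begin{definition}
A continuous $\rho\in\mathcal X_M$ is admissible if $\psi$ is locally Lipschitz in $\Omega$, the velocity $u=-\nabla\psi$ satisfies $\int(|u|^2+|x||u|)\rho<\infty$, and $\rho$ has flux $\rho u$.
\end{definition}

Let $\rho$ be admissible and let $U=\{(x,h):0<h<\rho(x)\}$. We denote points of $U$ by $p=(x,h)$ and $q=(y,h')$, so that $\int_Ug(x)\,dp=\int g\rho$. Fix a unit vector $\theta$ and write $x_\theta=x\cdot\theta$. The \emph{chord} through $p$ is the connected component of $x$ in $\{\rho>h\}\cap(x+\R\theta)$. It is bounded for a.e.\ $p$, since $\rho$ is integrable.

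Let $S\subset U$ be a measurable union of bounded chords, each taken at its own height. For $p\in S$ let $J(p)$ be the chord through $p$, and for $p\notin S$ let $J(p)=\{x\}$. Let $c_\theta(p)$ be the $\theta$-coordinate of the midpoint of $J(p)$, and let
\[
\Delta(p,q)=\sup\{|x'-y'|:\ x'\in J(p),\ y'\in J(q)\}.
\]

\begin{prop}[Chord inequality]\label{chord}
Assume that $u=0$, or that the chords in $S$ have uniformly bounded length. Then
\begin{equation}\label{ch}
\int_Uc_\theta\,u_\theta\,dp+\frac{k\gamma}2\iint_{U\times U}\frac{|c_\theta(p)-c_\theta(q)|^2}{\Delta(p,q)^{k+2}}\,dp\,dq\le\int_{U\setminus S}f(\rho(x))\,dp .
\end{equation}
\end{prop}

\begin{proof}
Write $c=c_\theta$. Let $\langle\cdot\rangle_p$ be the average over $x'\in J(p)$, and $\langle\cdot\rangle_{p,q}$ the average over $(x',y')\in J(p)\times J(q)$. By Fubini's theorem, averaging does not change integrals over $U$. If $x^\pm$ are the endpoints of $J(p)$, set
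\[
\mathsf Rg(p)=\langle g\rangle_p-\tfrac12\big(g(x^+)+g(x^-)\big).
\]
For Lipschitz $g$ this equals $-\langle(x'_\theta-c(p))\,\partial_\theta g\rangle_p$. For $p\in S$, the closure of $J(p)$ lies in $\Omega$ and $\rho(x^\pm)=h$. Taking $g=\psi$ we find, for a.e.\ $p\in S$,
\begin{equation}\label{one}
\langle(x'_\theta-c(p))u_\theta\rangle_p=\langle f(\rho)\rangle_p-f(h)-\mathsf Rv(p).
\end{equation}
In particular $\mathsf Rv$ is integrable on $U$, and hence so is $v(x^+)+v(x^-)$.

By a cutoff and dominated convergence, we may take $w=x_\theta\theta$ in the definition of flux. Since $P(\rho)=\int_0^\rho(f(\rho)-f(h))\,dh$, subtracting the integral of \eqref{one} over $S$ gives
\[
\int_Uc\,u_\theta\,dp=\int_{U\setminus S}\big(f(\rho)-f(h)\big)\,dp+\mathcal R(K),
\]
where
\[
\mathcal R(K)=\int_U\mathsf R(K*\rho)\,dp+\frac12\iint(x_\theta-y_\theta)\,\partial_\theta K(x-y)\rho(x)\rho(y)\,dx\,dy .
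\]
By dominated convergence, $\mathcal R(K^\eps)\to\mathcal R(K)$. We have
\[
\mathsf R(K^\eps*\rho)(p)=-\int_U\big\langle(x'_\theta-c(p))\,\partial_\theta K^\eps(x'-y')\big\rangle_{p,q}\,dq,
\]
and the integrand is bounded by $\sup K^\eps$. Symmetrizing in $p$ and $q$, we obtain
\[
\mathcal R(K^\eps)=\frac12\iint\big(c(p)-c(q)\big)\big\langle\partial_\theta K^\eps(x'-y')\big\rangle_{p,q}\,dp\,dq .
\]

Fix $p,q$ with $c(p)\ge c(q)$, and let $t=x'_\theta-y'_\theta$. Then $-\partial_\theta K^\eps(x'-y')=t\,\kappa(|t|)$, where
\[
\kappa\ge\kappa_0:=k\gamma\big(\Delta(p,q)^2+\eps^2\big)^{-k/2-1}.
\]
The distribution of $t$ is symmetric and unimodal about $c(p)-c(q)\ge0$. So it gives any subset of $(0,\infty)$ at least as much mass as its reflection. Hence $\langle t(\kappa(|t|)-\kappa_0)\rangle_{p,q}\ge0$, that is,
\[
-\langle\partial_\theta K^\eps\rangle_{p,q}\ge\kappa_0\,\big(c(p)-c(q)\big).
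\]
Letting $\eps\to0$ proves \eqref{ch}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
A stationary state satisfies $\psi\in W^{1,1}_{loc}$ and $\rho\nabla\psi=0$, by \cite[Lemma 2.1, Proposition 2.4]{HMVV}. By \eqref{parts} it is an equilibrium. This applies in particular to $\rho_s$.

Let $\rho$ be any equilibrium. By Proposition \ref{reg} it is admissible with $u=0$. Apply \eqref{ch} with $S$ the union of all bounded chords. It shows that $c_\theta$ is a.e.\ constant. So almost every slice of a level set in direction $\theta$ is empty or a single interval centered on one fixed hyperplane. By continuity, $\rho$ is symmetric about this hyperplane and nonincreasing away from it.

Place the origin on the $d$ hyperplanes given by the coordinate directions, so that $\rho$ is even. All the other hyperplanes then contain the origin, since $\rho$ cannot be periodic. Thus $\rho$ is radially nonincreasing. Its profile is absolutely continuous by Proposition \ref{reg}, and
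\[
\int|\nabla\rho|\le C\int_0^{\max\rho}(M/h)^{1-1/d}\,dh<\infty .
\]
Hence $\rho$ is a radial stationary state, and $\rho=\rho_s$ by (R).
\end{proof}

\section{Weak solutions of the evolution problem}\label{evol}

We recall the following facts from \cite[Propositions 4.1--4.3]{HMVV}, which require no restriction on $s$ or $\beta$. The minimizers in \eqref{jko} exist. They are bounded in $L^m$, uniformly in $n$ and $\tau$, and their energy is nonincreasing in $n$. Along a sequence $\tau\to0$, the curves $\rho_\tau$ converge narrowly at each time to a narrowly continuous curve in $\mathcal Y_{M,2}$. On bounded subsets of $L^m$, the interaction energy is narrowly continuous and $\F$ is narrowly lower semicontinuous.

Let $\mathsf T$ be the optimal map from $\rho^n_\tau$ to $\rho_\tau^{n-1}$, and set $u=(\mathrm{id}-\mathsf T)/\tau$ and $D=\int|u|^2\rho_\tau^n$. We regard such quantities as piecewise constant functions of time. Minimality gives
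\begin{equation}\label{diss}
\int_0^\infty D\,dt\le2\big(\F[\rho^0]-\F[\rho_s]\big).
\end{equation}

\begin{prop}\label{adm}
For $n\ge1$, the density $\rho=\rho^n_\tau$ is admissible, with velocity $u$.
\end{prop}

\begin{proof}
Translating a centered competitor by $a$ adds $M|a|^2$ to $W_2^2$. So $\rho$ is also a minimizer without the constraint on the center of mass. The competitors $(\mathrm{id}+\eps w)_\#\rho$ show that $\rho$ has flux $\rho u$.

Next, move a fraction $\eps$ of the mass in a Borel set $A$ uniformly onto a ball $B$. Differentiating at $\eps=0$ gives
\[
\int_A\Big[\frac1{|B|}\int_B\Big(\psi(z)+\frac{|z-\mathsf T(x)|^2}{2\tau}\Big)dz-\psi(x)-\frac{|x-\mathsf T(x)|^2}{2\tau}\Big]\rho(x)\,dx\ge0 .
\]
Using balls with rational centers and radii, we find a set $X$ of full $\rho$-measure such that
\[
\psi(z)\ge\zeta(z):=\sup_{x\in X}\Big(\psi(x)+\frac{|x-\mathsf T(x)|^2-|z-\mathsf T(x)|^2}{2\tau}\Big)\quad\text{for a.e. }z .
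\]
The function $\zeta+|z|^2/2\tau$ is convex and a.e.\ finite, so $\zeta$ is locally Lipschitz on $\R^d$. Taking $x=z$ shows that $\zeta=\psi$ and $\nabla\zeta=-u$ a.e.\ in $\{\rho>0\}$. Therefore $f(\rho)=(v+\zeta)_+$ a.e.

If $\rho\in L^q_{loc}$, then $v\in L^q_{loc}$, and hence $\rho\in L^{(m-1)q}_{loc}$. So $\rho\in L^q_{loc}$ for every finite $q$. It follows that $v$ is continuous, and then so is $\rho$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Let $\rho$ be a limit curve and let $\varphi_\eps$ be a standard mollifier. By \eqref{mod} and \eqref{diss},
\[
\int_0^T\|\rho_\tau-\varphi_\eps*\rho_\tau\|_m^m\,dt\le C_T\,\varpi(\eps).
\]
For fixed $\eps$ and $t$, the functions $\varphi_\eps*\rho_\tau(t)$ are uniformly bounded, have mass $M$ and converge pointwise to $\varphi_\eps*\rho(t)$. So they converge in $L^1\cap L^m$. Hence $\rho_\tau\to\rho$ in $L^m((0,T)\times\R^d)$. Along a subsequence, $\Q[\rho_\tau(t);\nabla\varphi]\to\Q[\rho(t);\nabla\varphi]$ boundedly for a.e.\ $t$. By Taylor's formula,
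\[
\int\varphi\,(\rho_\tau^n-\rho_\tau^{n-1})=\tau\,\Q[\rho^n_\tau;\nabla\varphi]+O(\tau^2D).
\]
The errors add up to $O(\tau)$ by \eqref{diss}. Summing over $n$ and letting $\tau\to0$ shows that $\rho$ is a weak solution.
\end{proof}

\section{A virial inequality}\label{vir}

In this section $\rho$ is admissible and has finite second moment $M_2$. We put
\[
D=\int|u|^2\rho,\qquad \I(r)=\iint_{|x-y|\ge r}|x-y|^{-k}\rho(x)\rho(y)\,dx\,dy .
\]
Along the flow, $\frac12M_2$ has derivative $\int\rho\,u\cdot x$. We shall subtract a bounded functional $\Psi$, which measures the second moments of the separate bumps of $\rho$ about their own centers. The difference decreases because of the long range attraction, up to an error that is linear in $D$.

Fix $\eps\in(0,\frac12]$. For a small parameter $\eta>0$ set
\[
L=\eta^{-\eps},\qquad T=L^2\eta^{\sigma-1},\qquad b=1-\sigma+3\eps .
\]
The constants $c,C$ and the required smallness of $\eta$ depend only on $\eps$, $M$ and the parameters.

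Let $\mathfrak h$ be smooth and convex, with $\mathfrak h=1$ on $[0,1]$ and $\mathfrak h(r)=r/2$ for $r\ge3$. The kernel $H_\ell(z)=(\ell\,\mathfrak h(|z|/\ell))^{-k}$ is nonincreasing in $\ell$, equals $\ell^{-k}$ on $B_\ell$, and is comparable to $\max\{\ell,|z|\}^{-k}$. Also $|\nabla H_\ell|\le C|z|^{-k-1}\one_{\{|z|\ge\ell\}}$. Define a level $\lambda(x)$ and a length $\ell(x)$ by
\begin{equation}\label{lam}
\lambda(x)=\eta+\int H_{\ell(x)}(x-y)\rho(y)\,dy,\qquad \ell(x)=L\,\lambda(x)^{\sigma/2}.
\end{equation}
The right hand side of the first equation is nonincreasing in $\lambda$, so the solution is unique and smooth. For small $\eta$,
\[
\eta\le\lambda\le2,\qquad L\eta^{1/2}\le\ell\le2L,\qquad \frac{\ell^2}\lambda\le T,\qquad \int_{B_{\ell(x)}(x)}\rho\le\lambda(x)\ell(x)^k .
\]
For $0<\alpha\le1$ let
\[
\phi_\alpha(x)=\int_{|x-y|\ge\alpha\ell(x)}|x-y|^{-k}\rho(y)\,dy\le C\alpha^{-k}\lambda(x).
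\]
Differentiating \eqref{lam} gives $|\nabla\lambda|\le C\phi_1/\ell$, and hence $|\nabla\ell|\le C$. So we can fix $\alpha_0\in(0,\frac14]$, independent of $\eta$ and $\rho$, such that $\alpha_0|\nabla\ell|\le1$ and
\begin{equation}\label{slow}
\frac{\ell(y)}{\ell(x)},\ \frac{\lambda(y)}{\lambda(x)}\in\big[\tfrac12,2\big]\qquad\text{whenever }|x-y|\le\alpha_0\ell(x).
\end{equation}
Choose $\omega\in C_c^\infty(B_{\alpha_0})$ with $\omega(z)=|z|^2/4$ on $B_{\alpha_0/2}$. Define
\[
\Psi[\rho]=\iint\frac{\ell(x)^{2-k}}{\lambda(x)}\,\omega\Big(\frac{x-y}{\ell(x)}\Big)\rho(x)\rho(y)\,dx\,dy,\qquad \E=\eta^2\int\frac\rho\lambda .
\]
The functional $\Psi$ makes sense for any measure of mass $M$. We have $|\Psi|\le CL^2$ and $M\eta^2/2\le\E\le M\eta$.

\begin{prop}[Virial inequality]\label{virial}
For small $\eta$ and every $\tau>0$,
\begin{gather}
\int\rho\,u\cdot x-\frac{\Psi[\rho]-\Psi[(\mathrm{id}-\tau u)_\#\rho]}\tau+c\,\I(2L)\le C\E+(C\eta^{-b}+C_\eta\tau)D,\label{dyn}\\
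\I(2L)\le C\big(\eta+\sqrt{M_2D}+\eta^{-2}D\big).\label{sta}
\end{gather}
\end{prop}

The proof needs three lemmas. Let $\nu=2s(m-1)/(m-2)$, and define $\delta$ by $(\delta L)^\nu=\delta^{-2d-1}$. Thus $\delta$ is a fixed positive power of $\eta$. Set
\[
h_1(x)=(\delta\ell(x))^{2s/(m-2)},\qquad O=\{\rho>2h_1\}.
\]
Since $\sigma\nu\le2$ and $\lambda\le2$, we have
\begin{equation}\label{small}
\lambda\le2(\ell/L)^\nu=2\delta^{2d+1}h_1^{m-1}.
\end{equation}
If $\beta>0$, then $\delta\ell=\delta L$ is large. So in all cases
\begin{equation}\label{fO}
f(\rho)\ge(\delta\ell)^{2s}\rho\quad\text{in }O,\qquad f(\rho)\le C(\delta\ell)^{2s}\rho\quad\text{outside }O .
\end{equation}

\begin{lem}\label{over}
We have $\int_O\rho f(\rho)\le CTD$.
\end{lem}

\begin{proof}
Fix $x\in O$, and let $a=\delta^2\ell(x)$, $h_1=h_1(x)$ and $B=B_a(x)$. By \eqref{small}, $\int_B\rho\le\lambda\ell^k\le2\delta h_1a^d$. So for at least half of the directions, the ray from $x$ meets $\{\rho=h_1\}$ inside $B$. At the first such point, $\psi\le f(h_1)\le\frac12f(\rho(x))$. Integrating $\nabla\psi$ along these rays and averaging, we get
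\[
\tfrac12f(\rho(x))\le v(x)+Ch_1^{-1/2}\int_B|x-y|^{1-d}\sqrt{\rho(y)}\,|u(y)|\,dy .
\]
The mass in $B\setminus O$ contributes at most $Ch_1a^{2s}=C\delta^{2s}h_1^{m-1}$ to $v(x)$. The mass outside $B$ contributes at most $C\delta^{-2k}\lambda\le C\delta h_1^{m-1}$. Both terms can be absorbed on the left.

Multiply by $\rho(x)$ and let $g=\one_O\sqrt{\rho f(\rho)}\in L^2$. By \eqref{slow} and \eqref{fO},
\[
g(x)\le C(\delta\ell(x))^{-2s}\int_B\frac{g(y)}{|x-y|^k}\,dy+Ch_1^{-(m-1)/2}\int_B\frac{\sqrt{\rho(y)}\,|u(y)|}{|x-y|^{d-1}}\,dy .
\]
We apply Schur's test, using \eqref{slow} and $a^2h_1^{1-m}\le\ell^2/\lambda\le T$. It gives $\|g\|_2\le C\delta^{2s}\|g\|_2+C\sqrt{TD}$, and the claim follows.
\end{proof}

Let $\alpha_j=\alpha_0(64d)^{-j}$ for $j\ge1$. Given $j$ and $\theta$, let $S_\theta$ be the union of the chords whose length is at most $\alpha_j$ times the value of $\ell$ at their midpoint. Let $c_\theta$ correspond to $S=S_\theta$, and let $\av_\theta$ denote the average over the sphere. Set
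\[
z(p)=d\,\av_\theta\big(c_\theta(p)\,\theta\big),\qquad \xi(p)=x-z(p)=d\,\av_\theta\big((x_\theta-c_\theta(p))\,\theta\big),
\]
\[
\G=\iint_{U\times U}\frac{|z(p)-z(q)|^2}{(|x-y|+\ell(x))^{k+2}}\,dp\,dq .
\]

\begin{lem}\label{cap}
One can choose $j\ge1$, depending on $\rho$ and $\eta$, so that $|\xi(p)|\le\ell(x)$ and
\[
\int\rho\,\phi_{\alpha_0/8}\le C\G,\qquad \int_Uz\cdot u\,dp+c\,\G\le C\eta^2+CTD .
\]
\end{lem}

\begin{proof}
Fix $J$, independent of $\eta$, with $\delta^{sJ}\le\eta^2$, and consider $j\le J$. Let $N_j=\int\rho\,\phi_{8d\alpha_j}$. Then $\int\rho\,\phi_{\alpha_0/8}=N_1\le\dots\le N_{J+1}\le C$.

By \eqref{slow}, the chord through $p\in S_\theta$ has length at most $2\alpha_j\ell(x)$. Hence $|\xi(p)|\le d\alpha_j\ell(x)$ and $\Delta(p,q)\le C(|x-y|+\ell(x))$. If $|x-y|\ge8d\alpha_j\ell(x)$, then $|\xi(p)|+|\xi(q)|\le\frac12|x-y|$. It follows that $N_j\le C\G$.

If $p\notin S_\theta$, its chord has length at least $\alpha_j\ell(x)/2$. Then $h\le\rho(x+t\theta)+\rho(x-t\theta)$ for all $0<t<\alpha_j\ell(x)/4$. Averaging over $\theta$ and over $t\in(\alpha_j\ell/8,\alpha_j\ell/4)$, we find
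\[
\av_\theta\big|\{h:(x,h)\in U\setminus S_\theta\}\big|\le C\ell(x)^{-2s}\phi_{\alpha_j/8}(x).
\]
Note that $\alpha_j/8=8d\alpha_{j+1}$. Average \eqref{ch} over $\theta$, and use Jensen's inequality, \eqref{fO} and Lemma \ref{over}. This gives
\[
\int_Uz\cdot u\,dp+c\,\G\le C\delta^{2s}N_{j+1}+CTD .
\]
If $\delta^sN_{j+1}\le N_j$ for some $j\le J$, choose that $j$. The first term on the right is then at most $C\delta^s\G$ and can be absorbed. Otherwise $\delta^sN_2\le\delta^{sJ}N_{J+1}\le C\eta^2$, and we choose $j=1$.
\end{proof}

The last lemma says that $\xi$ is almost the gradient of $\Psi$. It is proved in the Appendix.

\begin{lem}\label{corr}
Let $\Psi(t)=\Psi[(\mathrm{id}+tu)_\#\rho]$. Then $|\Psi''(t)|\le C_\eta D$ for all $t$, and
\[
\Big|\Psi'(0)-\int_U\xi\cdot u\,dp\Big|\le C\sqrt{T\log(1/\eta)\,D\,(\G+\E)} .
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{virial}]
Since $\ell\le2L$, we have $\I(2L)\le\int\rho\,\phi_1\le C\G$. Moreover $x=z+\xi$ and $T\log(1/\eta)\le C\eta^{-b}$. So \eqref{dyn} follows from Lemmas \ref{cap} and \ref{corr} and Young's inequality. Estimate \eqref{sta} follows from Lemma \ref{cap} and $|\int_Uz\cdot u\,dp|\le\sqrt{M_2D}+CL\sqrt D$.
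\end{proof}

\section{Asymptotic behavior of solutions as $t\to\infty$}\label{asy}

From now on, constants may also depend on bounds for the initial energy and second moment. Apply \eqref{dyn} to $\rho_\tau^n$. We have $(\mathrm{id}-\tau u)_\#\rho_\tau^n=\rho_\tau^{n-1}$ and $|x|^2-|x-\tau u|^2\le2\tau u\cdot x$. Summing over $n$ and using \eqref{diss}, we obtain, for all $\tau$ below some $\tau_\eta\le1$,
\begin{equation}\label{sum}
M_2(t)+\int_0^t\I(2L)\,dt'\le C\eta^{-b}+C\int_0^t\E\,dt',\qquad t\in\tau\mathbb N .
\end{equation}
The next lemma turns this into a bound on $\mathcal M(r)=\iint_{|x-y|>r}\rho(x)\rho(y)\,dx\,dy$.

\begin{lem}\label{tail}
Let $4k\eps<1$. Let $\rho$ be admissible, with $M_2\le C\eta^{-b}$, $D\le C\eta^{1+b}$ and $\I(2L)\le Ce$ for some $e>0$. Then
\[
\mathcal M(r)\le Cr^{k-1/(4\eps)}+C\big(e^2\eta^{-kb}\big)^{1/(k+2)}\qquad\text{for all }r\ge1 .
\]
\end{lem}

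\begin{proof}
We may assume that $r$ is large. For $r\le2L$, apply \eqref{sta} with $\eta'=(r/2)^{-1/(4\eps)}\ge\eta^{1/4}$ in place of $\eta$. Since $2(\eta')^{-\eps}\le r$, it gives
\[
\I(r)\le C(\eta'+\eta^{1/2})\le Cr^{-1/(4\eps)} .
\]
Summing over dyadic shells, $\mathcal M(r)\le Cr^{k-1/(4\eps)}+\mathcal M(2L)$. Finally, $\mathcal M(2L)\le R^k\I(2L)+CM_2R^{-2}$ for every $R>0$, and we optimize in $R$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
By \eqref{range} we can fix $\eps$ with $kb<2$ and $4k\eps<1$. Let $t_\eta=\eta^{-1-b}$ and $\tau\le\tau_\eta$. Since $\E\le M\eta$, estimates \eqref{sum} and \eqref{diss} provide a time in $(0,t_\eta]$ at which $\rho_\tau$ satisfies the assumptions of Lemma \ref{tail} with $e=\eta$. Call this density $\rho_{\eta,\tau}$.

Take any sequences $\eta_i\to0$ and $\tau_i\le\tau_{\eta_i}$. Since $kb<2$, Lemma \ref{tail} shows that the densities $\rho_{\eta_i,\tau_i}$ are tight after suitable translations. Their fluxes tend to $0$ in $L^1$. By \eqref{mod}, a subsequence converges in $L^1\cap L^m$. The limit is an equilibrium of mass $M$, hence a translate of $\rho_s$ by Theorem \ref{T1}. Therefore
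\[
\lim_{\eta\to0}\ \sup_{\tau\le\tau_\eta}\F[\rho_{\eta,\tau}]=\F[\rho_s].
\]
For $t\ge t_\eta$ we have $\F[\rho_\tau(t)]\le\F[\rho_{\eta,\tau}]$. Letting $\tau\to0$ and using lower semicontinuity, we obtain $\F[\rho(t)]\to\F[\rho_s]$.

By Lions' theorem \cite[Theorem II.1, Corollary II.1]{L}, minimizing sequences of $\F$ in $\mathcal X_M$ are relatively compact in $L^1$ up to translations. Its hypotheses are checked in the proof of \cite[Lemma 2.5]{HMVV}. Every limit is a minimizer, hence an equilibrium, hence a translate of $\rho_s$. The quadratic and interaction terms of the energy converge because of the $L^m$ bound. So the $L^m$ norms converge too, and the convergence is strong in $L^m$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
Here $k=d-2\ge1$ and $k(1-\sigma)=\frac{d-2}{m-1}<1$. The mollified data of \cite{LM} are centered and have bounded energy and second moment. So the previous proof applies, and we must show that $a(t)\to0$.

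By \cite[Theorem 1.2]{LM}, $\rho\in C((0,\infty);L^1)$ is a weak solution, with $\rho^m\in L^2_{loc}((0,\infty);H^1)$, and it is uniformly bounded for $t\ge1$. Thus $\nabla v$ is bounded. Bounded solutions of the porous medium equation with bounded drift satisfy interior H\"older estimates \cite{KZ}. So $\rho(t)$ is uniformly H\"older continuous for $t\ge2$.

Let $\mu(r,t)=\int_{|x|>r}\rho(t)$. Split the mass at radius $|x|/2$ and use these bounds. We find $\vartheta>0$ such that, for $|x|\ge2$ and $t\ge2$,
\begin{equation}\label{hold}
\rho^{m-1}\le C\mu^\vartheta,\qquad \frac x{|x|}\cdot\nabla v\le-c\,\frac{M-\mu}{|x|^{k+1}}+C\mu^\vartheta,\qquad\text{where }\mu=\mu(|x|/2,t).
\end{equation}
Fix $n\ge2$ with $(n-1)\vartheta\ge k+2$. Then fix $\eps\le k^{-2}$ with $\frac1{4\eps}\ge n+k$ and $(k+1)b+k\eps<1+\frac1k$. In particular $kb<1$. In this proof we set
\[
e=\eta^{1+1/k-k\eps}\le\eta,\qquad t_\eta=\eta^{-b}/e,\qquad \mu_*=(e^2\eta^{-kb})^{1/(k+2)},\qquad R_*=\mu_*^{-1/n}.
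\]
As $\eta\to0$, we have $\mu_*\eta^{-b}\to0$ and $\eta^{1+2/k}t_\eta\to0$.

\smallskip
\emph{Step 1: a time with small tails.}
After a fixed time $t_0$, and for small $\tau$, the previous proof gives $\F[\rho_\tau(t)]\le\frac12\F[\rho_s]<0$. Together with the $L^m$ bound, this implies that some ball $B_1(y)$ has mass at least $c$. Then $|y|^2\le C(1+M_2)$, and $\lambda\ge cL^{-k}$ on $B_{3L}(y)$. Outside this ball we use
\[
\eta^2/\lambda\le\eta\le\kappa|x-y|^{-k}+C_\kappa\eta^{1+2/k}|x-y|^2,\qquad \kappa>0 .
\]
Therefore $\E\le Ce+C\kappa\,\I(2L)+C_\kappa\eta^{1+2/k}(1+M_2)$. For small $\kappa$, estimate \eqref{sum} yields
\[
\sup_{[0,4t_\eta]}M_2+\int_0^{4t_\eta}\I(2L)\,dt\le C\eta^{-b}.
\]
So Lemma \ref{tail} applies at some time in $[t_\eta,2t_\eta]$. Let $\tau\to0$, using $W_2^2(\rho_\tau(t),\rho_\tau(t'))\le C(|t-t'|+\tau)$. We find that $\rho$ satisfies $M_2\le C\eta^{-b}$ on $[0,4t_\eta]$, and that at some $t_1\in[t_\eta,2t_\eta]$
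\begin{equation}\label{good}
\mathcal M(r)\le C(r^{-n}+\mu_*)\qquad\text{for all }r\ge1 .
\end{equation}

\emph{Step 2: small tails fix the center.}
Suppose that \eqref{good} holds at a time $t\in[t_\eta,4t_\eta]$. The density $\tilde\rho=\rho(t,\cdot+a(t))$ is close to $\rho_s$ in $L^1$. So its mass outside $B_r$ is at most $C(r^{-n}+\mu_*)$, and its second moment is at most $C\eta^{-b}$. Hence
\[
\int_{|x|>r}|x|\tilde\rho\le Cr^{1-n}+C\sqrt{\mu_*\eta^{-b}} .
\]
The center of mass of $\tilde\rho$ is $-a(t)$. It follows that $a(t)\to0$ as $\eta\to0$, uniformly over such times. In particular, $\mu(r,t_1)\le Cr^{-n}$ for $1\le r\le R_*$.

\smallskip
\emph{Step 3: the tails stay small.}
Fix $N\ge2(n+k+2)$ such that $(R_*/2)^{N/2}\ge4t_\eta$ for small $\eta$. Then fix a large $r_0$, with $\operatorname{supp}\rho_s\subset B_{r_0}$. Suppose that on an interval $[t_1,t_2]\subset[t_1,4t_\eta]$
\begin{equation}\label{boot}
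\mu(r,t)\le r^{1-n}\qquad\text{for }r_0\le r\le R_* .
\end{equation}
For $1\le R\le R_*$ let $\varphi=\min\{|x|/R,1\}^N$ and $Y_R=\int\varphi\rho\ge\mu(R,t)$. If $r_0$ is large, \eqref{hold} and \eqref{boot} give
\[
\rho^{m-1}\Delta\varphi+\nabla v\cdot\nabla\varphi\le-cR^{-k-2}\varphi\qquad\text{for }2r_0<|x|<R .
\]
The singular part of $\Delta\varphi$ is negative. So, with $C$ now depending on $r_0$ and $N$,
\begin{equation}\label{Y}
Y_R'\le CR^{-N}-cR^{-k-2}\big(Y_R-\mu(R,t)\big).
\end{equation}

If $t-t_1\le R^{N/2}$, this gives $\mu(R,t)\le Y_R(t_1)+CR^{-N/2}\le CR^{-n}$. Otherwise $2R\le R_*$. Then \eqref{Y}, applied with $2R$, provides $t'\in[t-R^{N/2},t]$ with $Y_{2R}(t')-\mu(2R,t')\le CR^{-n}$. Since $Y_R\le2^N(Y_{2R}-\mu(2R,\cdot))+\mu(2R,\cdot)$, we get
\[
\mu(R,t)\le Y_R(t')+CR^{-N/2}\le\mu(2R,t')+CR^{-n}.
\]
Iterating until the first case occurs, we obtain $\mu(R,t)\le CR^{-n}$ for $1\le R\le R_*$ and $t\in[t_1,t_2]$.

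This implies \eqref{good} on $[t_1,t_2]$. By Step 2, $a(t)=o(1)$ there, and so $\mu(r_0,t)=o(1)$ as $\eta\to0$. Thus, for small $\eta$,
\[
\mu(r,t)\le\min\{Cr^{-n},o(1)\}\le\tfrac12r^{1-n}\qquad\text{for }r_0\le r\le R_* .
\]
The same bound holds at $t_1$ by Step 2. By continuity in time, \eqref{boot} holds up to $4t_\eta$. Hence $\sup_{[2t_\eta,4t_\eta]}|a|\to0$ as $\eta\to0$, which means that $a(t)\to0$. Convergence in $L^\infty$ follows from the H\"older bound.
\end{proof}

\section{Comments and open problems}\label{open}

\noindent$\bullet$ Theorems \ref{T1} and \ref{T2} cover the whole parameter range, but Theorem \ref{T3} does not. Condition \eqref{range} arises because we bound the dissipation in regions of low density by the total dissipation \eqref{diss}. We expect that it is not necessary.

\smallskip
\noindent$\bullet$ Outside the range of Theorem \ref{T4}, we have not excluded that a vanishing amount of mass, very far away, displaces the limit from the center of mass. We also obtain no rate of convergence.

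\section*{Appendix}

\begin{proof}[\bf Proof of Lemma \ref{corr}]
Double integrals in $x,y$ are taken against $\rho(x)\rho(y)\,dx\,dy$. The functions $\lambda,\ell$ are evaluated at $x$ unless stated otherwise. Let $A(\lambda,z)=\ell^{2-k}\lambda^{-1}\omega(z/\ell)$, with $\ell=L\lambda^{\sigma/2}$. Let $\lambda_t(x)$ be the level of $(\mathrm{id}+tu)_\#\rho$ at the point $x+tu(x)$. Then
\[
\Psi(t)=\iint A\big(\lambda_t(x),\,x-y+t(u(x)-u(y))\big).
\]
Both $A$ and $H_\ell(z)$ have bounded derivatives for $(\lambda,z)\in[\eta,2]\times\R^d$. Implicit differentiation of \eqref{lam} gives $|\dot\lambda_t|^2+|\ddot\lambda_t|\le C_\eta\int|u(x)-u(y)|^2\rho(y)\,dy$. Hence $|\Psi''|\le C_\eta D$. At $t=0$,
\begin{gather*}
\Psi'(0)=\iint\partial_\lambda A\;\dot\lambda_0(x)+\iint\nabla_zA\cdot\big(u(x)-u(y)\big),\\
|\dot\lambda_0(x)|\le C\int_{|x-y|\ge\ell}\frac{|u(x)|+|u(y)|}{|x-y|^{k+1}}\,\rho(y)\,dy .
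\end{gather*}

Call a term \emph{negligible} if it obeys the bound in the lemma. Let $\phi=\eta+\phi_{\alpha_0/8}$. By Lemma \ref{cap}, $\int\rho\,\phi^2/\lambda\le C(\G+\E)$. By Cauchy--Schwarz and $\ell^2/\lambda\le T$, the quantity
\[
Z=\int\rho\,|u|\,\frac{\ell\phi}\lambda
\]
is negligible.

\smallskip
\emph{The term with $\partial_\lambda A$.}
We have $\int|\partial_\lambda A|\rho(y)\,dy\le C\ell^2/\lambda$. So the part containing $|u(x)|$ is at most $CZ$. The part containing $|u(y)|$ is at most
\[
C\Big(\int\rho\,\phi_1\Big)^{1/2}\big(TD\sup W\big)^{1/2},\qquad W(y)=\int_{|x-y|\ge\ell(x)}\frac{\ell^2}\lambda\,\frac{\rho(x)}{|x-y|^{k+2}}\,dx .
\]
If $r\le|x-y|<2r$ and $\ell(x)\le|x-y|$, then \eqref{lam} gives $\lambda(x)\ge cr^{-k}\int_{B_{2r}(y)}\rho$. So this shell contributes at most $C\min\{1,L^2/r^2\}$ to $W(y)$. Only shells with $2r\ge L\eta^{1/2}$ occur. Thus $W\le C\log(1/\eta)$, and the whole term is negligible.

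\smallskip
\emph{The term with $\nabla_zA$.}
Let $\mathsf m=\lambda\ell^k$, and consider the symmetric set
\[
E=\big\{(x,y):|x-y|\le\tfrac{\alpha_0}2\min\{\ell(x),\ell(y)\}\big\},\qquad E_x=\{y:(x,y)\in E\}.
\]
Outside $E$ and on the support of $\nabla_zA$, \eqref{slow} gives $|x-y|\ge\frac{\alpha_0}4\max\{\ell(x),\ell(y)\}$ and $|\nabla_zA|\le C\ell\lambda^{-1}|x-y|^{-k}$. These pairs contribute at most $CZ$. On $E$ we have $\nabla_zA=(x-y)/(2\mathsf m(x))$. By symmetry, the remaining term is
\[
\iint_Eu(x)\cdot(x-y)\Big(\frac1{2\mathsf m(x)}+\frac1{2\mathsf m(y)}\Big).
\]
On $B_{\alpha_0\ell}(x)$ we have $\phi_1\le C\phi(x)$, so $|\nabla\log\mathsf m|\le C\phi(x)/(\lambda\ell)$ there. Replacing $\mathsf m(y)$ by $\mathsf m(x)$ therefore costs at most $CZ$. We are left with
\[
\int_U\frac{u(x)}{\mathsf m(x)}\cdot\int_{\{q:\,y\in E_x\}}\Big(\xi(p)-\xi(q)+z(p)-z(q)\Big)\,dq\,dp .
\]

By \eqref{lam}, $0\le\mathsf m(x)-\int_{E_x}\rho\le C\ell^k\phi$. So $\xi(p)$ contributes $\int_U\xi\cdot u\,dp+O(Z)$.

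Consider $\xi(q)$. For each $\theta$, the function $y_\theta-c_\theta(q)$ vanishes outside $S_\theta$ and has integral zero on every chord of $S_\theta$. So only the chords of $S_\theta$ that meet both $E_x$ and its complement matter. They have length at most $4\alpha_1\ell\le\alpha_0\ell/16$. Since $E_x\supset B_{\alpha_0\ell/4}(x)$, they lie outside $B_{\alpha_0\ell/8}(x)$. Hence $|\int_{\{y\in E_x\}}\xi(q)\,dq|\le C\ell^{k+1}\phi$, and $\xi(q)$ contributes $O(Z)$.

Finally, by Cauchy--Schwarz, $z(p)-z(q)$ contributes at most
\[
C\,\G^{1/2}\Big(\int\rho\,|u|^2\,\frac{\ell^{k+2}}{\mathsf m}\Big)^{1/2}\le C\sqrt{TD\,\G}. \qedhere
\]
\end{proof}

\end{document}
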